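\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theox}{Theorem}
\renewcommand{\thetheox}{\Alph{theox}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dex}[theox]{Definition}
\newtheorem{notation}[theo]{Notations}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mack}{\operatorname{Mack}}
\title{Syzygies over Mackey algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

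\begin{abstract}
Let $G$ be a finite group and $k$ a field of characteristic $p$. The Mackey algebra $\mu_k(G)$ is not symmetric, and not even Gorenstein, once $p^2$ divides $|G|$. We study its homological algebra in this case. We show that, over an unramified $p$-adic ring, the derived Brauer quotients of a Mackey functor give direct summands of the syzygies of its restrictions.

It follows that the minimal projective resolution of a Mackey functor over $k$ grows polynomially if its higher Brauer quotients vanish at every subgroup $H$ with $p^2\mid |H:H'|$. Otherwise it grows exponentially, at one of finitely many rates. When the Sylow $p$-subgroups are abelian, the functors of the first kind are exactly the Gorenstein projective ones, and their resolutions have terms of bounded dimension. If moreover $k$ is algebraic over $\mathbb{F}_p$, they are periodic up to projective summands, and $\mu_k(G)$ satisfies the Auslander--Reiten conjecture.
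\end{abstract}
\par\noindent
{\it{\footnotesize Key words: Finite group. Mackey functor. Burnside ring. Syzygy. Gorenstein projective module.}}
\par\noindent
{\it{\footnotesize A.M.S. subject classification: 19A22, 20C20, 16E05, 16E65.}}

\section{Syzygies over Mackey algebras.}
\subsection{Introduction.}
Let $G$ be a finite group and $k$ a field of characteristic $p>0$. Two facts govern the homological algebra of $kG$. This algebra is symmetric, so every module has a complete resolution. Its cohomology is finitely generated, so minimal resolutions grow polynomially. It is natural to ask what remains of these facts for the Mackey algebra $\mu_k(G)$ of Th\'evenaz and Webb.

The known answers concern the algebra as a whole. It is self-injective exactly when $p^2\nmid |G|$ (\cite{tw}). Rognerud (\cite{ro}) related its symmetry to that of the Burnside algebras, and constructed symmetrizing forms over $k$ and over $p$-adic rings when $p^2\nmid|G|$. Bouc, Stancu and Webb (\cite{bsw}) proved that its finitistic dimension is zero, so that it is not Gorenstein when $p^2\mid |G|$. Dell'Ambrogio and \v{S}\v{t}ov\'i\v{c}ek (\cite{ds}) obtained the corresponding statement over $\mathbb{Z}$. Growth has been studied for two related algebras. Bouc (\cite{bo3}) determined the groups for which all \emph{cohomological} Mackey functors have resolutions of polynomial growth in the cohomological category, and Harrington (\cite{ha}) found Ext groups of unbounded rank over the Burnside ring when $|G|$ is not square-free.

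In this paper we consider individual Mackey functors, with no restriction on $|G|$. We ask which of them behave like modules over a group algebra, and how the others behave. The answer is given by the following invariant.

\begin{dex}
Let $M$ be a Mackey functor for $G$. For $H\leqslant G$, let
\[\Phi^H(M)=M(H)\Big/\sum_{L<H}t^H_LM(L)\]
be its Brauer quotient, and let $L_n\Phi^H$ be the left derived functors of $\Phi^H$.
\begin{enumerate}
\item We denote by $\Sigma(M)$ the set of $H\leqslant G$ such that $L_n\Phi^H(M)\neq0$ for some $n\geqslant1$.
\item A subgroup $H$ is \emph{large} if $p^2$ divides the order of its abelianization $H/H'$.
\end{enumerate}
\end{dex}

Let $\OO$ be a complete discrete valuation ring with maximal ideal $p\OO$ and residue field $k$. Let $Z_H$ be the Mackey functor for $H$ with value $\OO$ at $H$ and $0$ at the proper subgroups. All our results rest on the following splitting theorem.

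\begin{theox}\label{split}
Let $M$ be a Mackey functor for $G$ over $\OO$, let $H\leqslant G$ and let $n\geqslant1$. Then $L_n\Phi^H(M)$ is killed by $p$. If $t$ is its dimension over $k$, then $Z_H^{\oplus t}$ is a direct summand of the $(n+1)$-st syzygy in every projective resolution of $\Res^G_HM$.
\end{theox}

Put $c(H)=\limsup_m\big(\dim_kL_m\Phi^H(Z_H)\big)^{1/m}$. For a Mackey functor $M$ over $k$, let $b_n(M)$ be the dimension of the $n$-th term of its minimal projective resolution.

\begin{theox}\label{growth}
Let $G$ be any finite group and $M$ a Mackey functor for $G$ over $k$.
\begin{enumerate}
\item If $\Sigma(M)$ contains no large subgroup, then $b_n(M)$ is bounded by a polynomial in $n$.
\item Otherwise, let $c$ be the maximum of $c(H)$ over the large $H\in\Sigma(M)$. Then $c\geqslant 2^{1/4}$ and
\[\lim_n b_n(M)^{1/n}=c=\limsup_n\big(\dim\Ext^n(M,\mu_k(G))\big)^{1/n}.\]
\item If $M$ is the cokernel of a differential in an exact complex $(E_n)_{n\in\mathbb{Z}}$ of finitely generated projective Mackey functors, then $M$ is in the first case.
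\end{enumerate}
\end{theox}

Recall that $M$ is \emph{Gorenstein projective} if it is a cokernel in such a complex $E$ for which $\Hom(E,\mu_k(G))$ is also exact. It is \emph{periodic} if $\Omega^dM\cong M$ for some $d\geqslant1$.

\begin{theox}\label{abelian}
Suppose that the Sylow $p$-subgroups of $G$ are abelian. The following are equivalent for a Mackey functor $M$ over $k$.
\begin{enumerate}
\item $\Sigma(M)$ contains no large subgroup.
\item The sequence $b_n(M)$ is bounded.
\item $\Ext^n(M,\mu_k(G))=0$ for $n\gg0$.
\item $M$ is Gorenstein projective.
\end{enumerate}
If $k$ is algebraic over $\mathbb{F}_p$, they hold if and only if $M$ is the direct sum of a projective functor and a periodic functor.
\end{theox}

We also obtain the following.
\begin{itemize}
\item If $H$ is cyclic of order $p^d>1$, then $c(H)$ is the positive root of $x^4=(d-1)x+d$ (Proposition \ref{cyclic}).
\item The algebra $\mu=\mu_k(G)$ is symmetric if and only if $\Ext^2(\mu^*,\mu)=0$ (Corollary \ref{symm}).
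\item For abelian Sylow $p$-subgroups and $k$ algebraic over $\mathbb{F}_p$, the Auslander--Reiten conjecture holds for $\mu_k(G)$ (Corollary \ref{ar}).
\item For $G=C_p\times C_p$ there is a non-zero periodic functor with $\Sigma(M)=\emptyset$ (Example \ref{example}). So derived Brauer quotients do not detect projectivity, and Theorem \ref{abelian} needs an equivariant refinement of the splitting.
\end{itemize}
We do not know whether Theorem \ref{abelian} holds for non-abelian Sylow subgroups.

Theorem \ref{split} is modelled on the splitting of syzygies over commutative fibre products, due to Dress and Kr\"amer (\cite{dk}) and to Nasseh and Takahashi (\cite{nt}). The link is the element $\varepsilon$ of Lemma \ref{eps}, whose integrality goes back to Kratzer and Th\'evenaz (\cite{kt}). For a $p$-group, it spans a direct summand of the maximal ideal of the Burnside algebra over $\OO$. An element of this kind is used in \cite{ha} to bound torsion when $p^2\nmid|G|$. Lemma \ref{ext1} is an integral form of the socle argument of Gustafson (\cite{gu}, see also \cite{ds}).

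\begin{notation}\leavevmode
\begin{itemize}
\item All $G$-sets are finite and all Mackey functors are finitely generated. The letter $R$ stands for $\OO$ or $k$. A functor over $k$ is also a functor over $\OO$, and we write $\overline{M}=M/pM$.
\item We put $t^H_n(M)=\dim_k\big(k\otimes_\OO L_n\Phi^H(M)\big)$ and $\tau_m(H)=t^H_m(Z_H)$.
\item $\mathcal{N}(H)$ is the set of normal subgroups $N$ of $H$ such that $H/N$ is a non-trivial cyclic $p$-group, and $\nu(H)=|\mathcal{N}(H)|$. Thus $H$ is large if and only if $\nu(H)\geqslant2$, and if and only if $|H/O^p(H)|\geqslant p^2$.
\end{itemize}
\end{notation}

\subsection{Mackey functors.}\label{recall}
We refer to \cite{tw} and \cite{bo1} for the following facts. Let $B$ be the Burnside functor over $R$. For a $G$-set $X$, the functor $B_X=B(X\times-)$ is projective and $\Hom(B_X,M)=M(X)$. The regular module $\mu_R(G)$ is the sum of the $B_{G/H}$. The tensor product of Mackey functors has unit $B$, and $B_X\otimes M=M(X\times-)$. In particular projective functors are flat, $B_X\otimes B_Y=B_{X\times Y}$, and $B_{G/H}\otimes M=\Ind_H^G\Res^G_HM$. Induction and restriction are exact and adjoint on both sides.

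An anti-automorphism of $\mu_R(G)$ exchanges transfers and restrictions. Over $k$ it gives a duality $M\mapsto M^*$, which exchanges projective and injective functors. If $G$ is a $p$-group, the simple functors over $k$ are the functors $S_H$ with value $k$ at the conjugates of $H$ and $0$ elsewhere, and $B_{G/H}$ is the projective cover of $S_H$.

The functor $\Phi^H$ is right exact and takes values in modules for $N_G(H)/H$. We have $\Phi^H(B_X)=R[X^H]$, and $\Phi^H$ preserves tensor products of projective functors. The $R$-module $L_n\Phi^H(M)$ depends only on $\Res^G_HM$. Since $\OO[X^H]$ is torsion-free, the projective functors over $k$ are $\Phi^H$-acyclic over $\OO$. So for a functor over $k$ it does not matter over which ring $L_n\Phi^H$ is computed.

\begin{theo}[Sections 9 and 10 of \cite{tw}]\label{blocks}
The category $\Mack_R(G)$ is a product of subcategories $\Mack_R(G,J)$, indexed by the conjugacy classes of subgroups $J$ with $O^p(J)=J$. Inflation followed by induction is an equivalence from $\Mack_R(N_G(J)/J,1)$ to $\Mack_R(G,J)$. If $P$ is a Sylow $p$-subgroup of $G$, every $M\in\Mack_R(G,1)$ is a direct summand of $\Ind_P^G\Res^G_PM$.
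\end{theo}

\begin{theo}[Theorem 1.2 of \cite{bsw}]\label{findim}
Every monomorphism between projective Mackey functors over $k$ splits.
\end{theo}

\begin{lemme}\label{pgroup}
Let $P=H/O^p(H)$. Inflation identifies $\Mack_R(P)$ with a direct factor of $\Mack_R(H)$, and $Z_P$ with $Z_H$. The projection $f$ onto this factor satisfies $fB=B$ and $\Phi^H=\Phi^Pf$. In particular $\tau_m(H)=\tau_m(P)$.
\end{lemme}
\begin{proof}
Apply Theorem \ref{blocks} to $H$ and $J=O^p(H)$. The functor $fM$ is the largest quotient of $M$ vanishing at the subgroups which do not contain $J$, and the two formulas follow.
\end{proof}

Suppose that $N\trianglelefteq G$ and that $G/N$ is cyclic, generated by $\gamma$. We shall often use the complex
\[C_N:\qquad B\longrightarrow B_{G/N}\xrightarrow{\ \gamma-1\ }B_{G/N}\longrightarrow B,\]
placed in degrees $3,2,1,0$. Its outer maps are induced contravariantly and covariantly by $G/N\to G/G$. Its restriction to $N$ is obtained by tensoring $B$ with the split exact sequence $0\to R\to R[G/N]\to R[G/N]\to R\to0$ of $R$-modules, so it is contractible. If $H\not\leqslant N$, then $\Phi^H(C_N)$ is $R$ in degrees $0$ and $3$ and is zero elsewhere.

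\subsection{The splitting theorem.}
Let $e_H$ be the idempotent of the rational Burnside algebra of $H$ with marks $|e_H^H|=1$ and $|e_H^L|=0$ for $L<H$.

\begin{lemme}[\cite{kt}]\label{eps}
The element $\varepsilon=pe_H$ lies in the Burnside algebra of $H$ over $\OO$.
\end{lemme}
\begin{proof}
By Dress's congruences (see \cite{bo2}), a conjugation-invariant integer function $x$ on the subgroups of $H$ is the mark function of a virtual $H$-set if and only if, for every $L\leqslant H$, the sum $\sum_{gL\in N_H(L)/L}x(\langle g,L\rangle)$ is divisible by $|N_H(L):L|$. Let $m$ be the product of the primes dividing $p|H|$, and take for $x$ the marks of $me_H$. The sum is zero unless $L$ is normal and $H/L$ is cyclic. If $H/L$ is cyclic of order $n$, the sum is $m\varphi(n)$, which is divisible by $n$. So $me_H$ is integral, and $m/p$ is a unit of $\OO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
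We may suppose that $G=H$, and we write $\Phi=\Phi^H$. We identify $\OO$-modules with the Mackey functors which vanish at all proper subgroups, so that $\OO$ becomes $Z_H$. For every functor $N$ there is a natural surjection $\pi:N\to\Phi N$.

The Burnside algebra of $H$ acts naturally on $N$. The restriction of $\varepsilon$ to each proper subgroup is zero, so $\varepsilon$ kills $N(L)$ for $L<H$, and hence kills the kernel of $\pi$. Multiplication by $\varepsilon$ therefore factors as $j\pi$ for a natural morphism $j:\Phi N\to N$. The Burnside algebra acts on $\Phi N$ through the mark at $H$, so $\pi j=p$.

Let $F$ be a projective resolution of $M$, and let
\[\Omega=\ker(F_n\to F_{n-1})=\operatorname{im}(F_{n+1}\to F_n).\]
Let $U$ and $V$ be the modules of cycles and of boundaries in the free $\OO$-module $\Phi F_n$. By naturality, the first description of $\Omega$ gives $j(U)\subseteq\Omega$, and the second gives $\pi(\Omega)\subseteq V$. We obtain morphisms
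\[U\xrightarrow{\ j\ }\Omega\xrightarrow{\ \pi\ }V\]
whose composite is multiplication by $p$. So $L_n\Phi(M)=U/V$ is killed by $p$. Choose a basis $u_1,\dots,u_s$ of $U$ such that $pu_1,\dots,pu_t,u_{t+1},\dots,u_s$ is a basis of $V$. The composite
\[\langle u_1,\dots,u_t\rangle\to\Omega\to V\to\langle pu_1,\dots,pu_t\rangle\]
is an isomorphism. Hence $Z_H^{\oplus t}$ is a direct summand of $\Omega$.
\end{proof}

\begin{coro}\label{mult}
For $n,m\geqslant1$ we have $t^H_{n+m+1}(M)\geqslant t^H_n(M)\,\tau_m(H)$.
\end{coro}
\begin{proof}
With the notation above, $L_{n+m+1}\Phi(M)=L_m\Phi(\Omega)$.
\end{proof}

\subsection{The fourth syzygy of $Z_H$.}
To use Corollary \ref{mult} we need a value of $\tau_m(H)$. We compute the beginning of a resolution of $Z_H$. For later use in Section \ref{sec4}, we keep track of conjugation by a larger group.

\begin{lemme}\label{orbit}
Let a finite group $W$ act on a non-empty finite set $Y$, and let $W_0$ be the subgroup generated by the stabilizers. Let $D$ be the complex with $D_n=\OO[Y^n/W]$ for $n\geqslant0$, whose differential is the alternating sum of the maps omitting a coordinate. Then $H_0(D)=H_1(D)=0$, and for any $y\in Y$ the map $g\mapsto[y,gy]$ induces an isomorphism $\OO\otimes(W/W_0)^{ab}\cong H_2(D)$.
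\end{lemme}
\begin{proof}
This is standard, and the first assertion is clear. The cokernel of $D_3\to D_2$ is presented by symbols $[y,y']$ with the relations $[gy,gy']=[y,y']$ and $[y,y']+[y',y'']=[y,y'']$. Hence $[y,gy]$ is additive in $g$ and independent of $y$, so it vanishes on $W_0$.

Let $y,y_1,\dots,y_s$ represent the orbits. Every symbol is a combination of the $[y,gy]$ and the $[y,y_i]$, and the latter have linearly independent boundaries. This proves surjectivity. Finally, choose a $W$-map $\psi:Y\to(W/W_0)^{ab}$, where $W$ acts on the target by translation. Then $[y,y']\mapsto\psi(y')-\psi(y)$ gives a left inverse.
\end{proof}

For $H\trianglelefteq G$ put $e=\sum_{L\leqslant H}t^L_L$ and $\Lambda=e\mu_\OO(G)e$. The $\Lambda$-module $eM=\bigoplus_{L\leqslant H}M(L)$ records $\Res^G_HM$ together with the conjugation maps by the elements of $G$. We view $Z_H$ as a $\Lambda$-module on which these conjugations act trivially.

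\begin{prop}\label{four}
Let $G$ be a $p$-group and $1\neq H\leqslant G$. Suppose that $G=H$ or that $G$ is abelian. There are projective Mackey functors $Q_i$ for $G$ over $\OO$, with $\Phi^HQ_1=\Phi^HQ_2=0$, and an exact sequence of $\Lambda$-modules
\[0\to Z_H^{\oplus\nu(H)}\oplus Y\to eQ_3\to eQ_2\to eQ_1\to eQ_0\to Z_H\to0.\]
If $|H|=p$, one can take $Y=0$. Moreover $\tau_1(H)=\tau_2(H)=0$ and $\tau_3(H)=\nu(H)$.
\end{prop}
\begin{proof}
Let $X$ be the disjoint union of the $G/L$ with $L\not\geqslant H$. A subgroup of $H$ fixes a point of $X$ if and only if it is proper. Consider the complex
\[\cdots\to B_{X^3}\to B_{X^2}\to B_X\to B\]
given by the alternating sums of the projections. At a subgroup $L<H$ it is exact, since a point of $X^L$ gives a contraction. For an $H$-set $T$, sorting the transitive $H$-sets over $T$ by their stabilizers gives
\[B(T)=\bigoplus_{N}\OO[T^N/N_H(N)],\]
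where $N$ runs over the subgroups of $H$ up to conjugacy. This is natural for the covariant maps. So the value of our complex at $H$ is a sum of complexes indexed by $N$.

The summand for $N=H$ is $\OO$ in degree $0$. For $N<H$ it is the complex of Lemma \ref{orbit} for $W=N_H(N)/N$ acting on $X^N$. If $N$ is not normal in $H$, then $W$ fixes a point. If $N$ is normal, then $W_0$ is generated by the proper subgroups of $W$. So $W/W_0$ has order $p$ for $N\in\mathcal{N}(H)$ and is trivial otherwise. Thus the homology of $eB_{X^\bullet}$ is $Z_H$ in degree $0$ and zero in degree $1$. In degree $2$ it is a module $A$ concentrated at $H$, with $A(H)=k^{\mathcal{N}(H)}$.

Next we represent a basis of $A(H)$ by cycles defined over $G$. Let $N\in\mathcal{N}(H)$. There is $\tilde N\trianglelefteq G$ such that $G/\tilde N$ is cyclic and $\tilde N\cap H=N$. This is clear if $G=H$; if $G$ is abelian, extend to $G$ a character of $H$ with kernel $N$. Let $\gamma$ generate $G/\tilde N$, which is a subset of $X$. The $G$-map $G/\tilde N\to X^2$ sending $x$ to $(x,x\gamma)$ defines an element $z_N\in B_{X^2}(G)$. It is a cycle, because its two projections are isomorphic $G$-sets over $X$.

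All stabilizers of $H$ on $G/\tilde N$ are equal to $N$. With $m=|G:H\tilde N|$, the $H$-orbits are represented by $1,\gamma,\dots,\gamma^{m-1}$. So the restriction of $z_N$ to $H$ lies in the summand indexed by $N$, and its class is
\[a_N=\sum_{i=0}^{m-1}[\gamma^i,\gamma^{i+1}]=[1,\gamma^m].\]
Since $\gamma^m$ generates $H\tilde N/\tilde N\cong H/N$, the $a_N$ form a basis of $A(H)$.

Put $Q_i=B_{X^i}$ for $i\leqslant2$ and $Q_3=B_{X^3}\oplus B^{\mathcal{N}(H)}$, where the copy of $B$ indexed by $N$ is mapped to $Q_2$ by $z_N$. Then $eQ_\bullet$ is exact in degrees $1$ and $2$. Let $\Omega$ be the kernel of $eQ_3\to eQ_2$. As $A$ is concentrated at $H$, an element $(y,(x_N))$ of $\Omega(H)$ satisfies $\sum_N|x_N^H|a_N=0$. Hence
\[(y,(x_N))\longmapsto\big(|x_N^H|/p\big)_N\]
defines a $\Lambda$-morphism $\Omega\to Z_H^{\mathcal{N}(H)}$.

The module $B_{X^2}(H)$ consists of sums of transfers from proper subgroups, so it is killed by $\varepsilon$. Therefore the element $\varepsilon$ of each copy of $B(H)$ lies in $\Omega(H)$. These elements are $G$-invariant and have zero proper restrictions, so they define a section of the morphism above. This gives the exact sequence. It also shows that the image of $\Omega$ in $\Phi^HQ_3=\OO^{\nu(H)}$ is $p\OO^{\nu(H)}$, whence the values of $\tau_1$, $\tau_2$ and $\tau_3$.

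If $|H|=p$, take instead $Q_\bullet=C_{\tilde N}$ with $N=1$. This complex is exact at the trivial subgroup. Its value at $H$ is
\[B(H)\to\OO[G/H\tilde N]\xrightarrow{\ \gamma-1\ }\OO[G/H\tilde N]\to B(H).\]
The first map sends $[H/H]$ to the sum of the basis elements and $[H/1]$ to $p$ times this sum. The last map sends each basis element to $[H/1]$. So the homology of $eQ_\bullet$ is $Z_H$ in degrees $0$ and $3$, and zero otherwise.
\end{proof}

\begin{coro}\label{rate}
Let $H$ be any finite group. If $H$ is not large, then $\tau_m(H)$ is bounded. If $H$ is large, then $\tau_3(H)\geqslant2$ and $2^{1/4}\leqslant c(H)<\infty$.
\end{coro}
\begin{proof}
By Lemma \ref{pgroup} we may suppose that $H$ is a $p$-group. If $H=1$, then $Z_H$ is projective. If $|H|=p$, then $\tau_{m+4}=\tau_m$ for $m\geqslant1$. Otherwise $\tau_3\geqslant2$, and Corollary \ref{mult} gives $\tau_{4q+3}\geqslant2^{q+1}$. Finally, the ranks in a minimal resolution over an $\OO$-order grow at most geometrically.
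\end{proof}

\section{Growth of resolutions over a field.}
In this section $M$ is a Mackey functor over $k$ and $F$ is its minimal projective resolution.

For a $p$-group $H$, let $K_H$ be the tensor product of the complexes $C_N$ over $k$, where $N$ runs over the maximal subgroups of $H$. This is a bounded complex of projective functors for $H$, and its restriction to every proper subgroup is contractible. So its homology functors are sums of copies of $\overline Z_H$. The complex $\Phi^HK_H$ has zero differential and is $k$ in degree $0$. In particular $H_0(K_H)=\overline Z_H$.

\begin{lemme}\label{upper}
For $H\leqslant G$ there are constants $C$ and $\ell$ with $t_n^H(M)\leqslant C\sum_{j=0}^{\ell}\tau_{n-j}(H)$ for all $n$.
\end{lemme}
\begin{proof}
By Lemma \ref{pgroup} we may suppose that $G=H$ is a $p$-group. The complex $K_H\otimes F$ has the homology of $K_H\otimes M$. This lies in finitely many degrees and consists of sums of copies of $\overline Z_H$. Since $\Phi^HF$ is a direct summand of $\Phi^H(K_H\otimes F)$, the hyperhomology spectral sequence gives
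\[t^H_n(M)\leqslant\sum_jt^H_{n-j}\big(H_j(K_H\otimes M)\big).\]
The sequence $0\to Z_H\xrightarrow{p}Z_H\to\overline Z_H\to0$ gives $t^H_m(\overline Z_H)\leqslant\tau_m(H)+\tau_{m-1}(H)$, and the result follows.
\end{proof}

We write $\preccurlyeq$ for coefficientwise inequality of power series.

\begin{lemme}\label{poincare}
Let $T(x)=\sum_{H\leqslant G}\sum_{n\geqslant0}t^H_n(M)x^n$. There are constants $C$ and $r$ such that
\[\sum_nb_n(M)x^n\preccurlyeq C(1-x)^{-r}\,T(x).\]
\end{lemme}
\begin{proof}
Put $E_N(x)=\sum_n\dim\Ext^n(M,N)x^n$. List representatives $H_1,H_2,\dots$ of the conjugacy classes of subgroups of $G$ by decreasing order. Let $\mathcal{C}_i$ be the class of functors which vanish outside the conjugates of $H_1,\dots,H_i$. We show by induction on $i$ that there are constants $C_i$ and $r_i$ with
\[E_N(x)\preccurlyeq C_i\dim N\,(1-x)^{-r_i}\,T(x)\qquad\text{for all }N\in\mathcal{C}_i.\]
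The lemma then follows by taking for $N$ the sum of the simple functors. The case $i=0$ is trivial.

Let $H=H_i$ and $W=N_G(H)/H$. The functor $\Phi^H$ has a right adjoint $\Psi$, given by $(\Psi U)(X)=\Hom_{kW}(k[X^H],U)$. We have $\Psi U\in\mathcal{C}_i$ and $(\Psi U)(H)=U$, and $\dim\Psi U$ is at most a constant times $\dim U$. If $I$ is an injective $kW$-module, then
\[\Ext^n(M,\Psi I)=\Hom_{kW}(L_n\Phi^HM,I),\]
so $E_{\Psi I}\preccurlyeq\dim I\cdot T$.

Let $N\in\mathcal{C}_i$. Then $\Phi^HN=N(H)$; let $I^\bullet$ be the minimal injective resolution of this $kW$-module. Finite generation of group cohomology (\cite{ev}), applied to the composition factors, gives constants $C'$ and $s$, independent of $N$, with $\sum_j\dim I^jx^j\preccurlyeq C'\dim N\,(1-x)^{-s}$. The complex
\[D:\quad N\to\Psi I^0\to\Psi I^1\to\cdots,\]
with $N$ in degree $0$, is exact at $H$. So its cohomology lies in $\mathcal{C}_{i-1}$. The exact sequence of complexes $0\to\Psi I^\bullet[-1]\to D\to N\to0$ and the hypercohomology spectral sequences give
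\[E_N\preccurlyeq\sum_{j\geqslant0}x^j\big(E_{H^j(D)}+E_{\Psi I^j}\big).\]
Since $\dim H^j(D)\leqslant\dim D^j$, the induction hypothesis gives the claim with $r_i=r_{i-1}+s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}, except for the assertion on $\Ext$]
Part 1 follows from Corollary \ref{rate} and Lemmas \ref{upper} and \ref{poincare}. In part 2, the same results give $c\geqslant2^{1/4}$ and $\limsup b_n(M)^{1/n}\leqslant c$.

Choose a large $H$ with $c(H)=c$ and an integer $n_0\geqslant1$ with $t^H_{n_0}(M)\neq0$. By Corollary \ref{mult}, for all $m,q\geqslant1$,
\begin{equation}\label{lower}
b_{n_0+q(m+1)}(M)\geqslant t^H_{n_0+q(m+1)}(M)\geqslant\tau_m(H)^q.
\end{equation}
Since $b_{n+1}(M)\leqslant\dim\mu_k(G)\cdot b_n(M)$, it follows that $\liminf b_n(M)^{1/n}\geqslant\tau_m(H)^{1/(m+1)}$ for every $m$. Hence $\lim b_n(M)^{1/n}=c$.

For part 3, let $E$ be an exact complex of projective functors and let $H$ be large. It suffices to show that $h_n=\dim H_n(\Phi^HE)$ is zero for all $n\in\mathbb{Z}$. By Lemma \ref{pgroup} we may suppose that $G=H$ is a $p$-group. Corollary \ref{mult}, applied to the cokernels of the differentials, gives $h_{n+4}\geqslant2h_n$ for every $n\in\mathbb{Z}$. As $h_0,\dots,h_3$ are finite, $h_n=0$ for $n\ll0$.

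The complex $E\otimes K_H$ is exact, because $K_H$ is a bounded complex of flat functors. Filter it by the truncations of $K_H$. Since $E\otimes\overline Z_H$ is $\Phi^HE$ concentrated at $H$, we get a spectral sequence with finitely many rows
\[H_n(\Phi^HE)\otimes_kH_j(K_H)(H)\Longrightarrow0.\]
If there were a least $n$ with $h_n\neq0$, the term in position $(n,0)$ would survive. So all $h_n$ vanish.
\end{proof}

\begin{prop}\label{cyclic}
Let $H$ be cyclic of order $p^d>1$. Then $\tau_m=(d-1)\tau_{m-3}+d\tau_{m-4}$ for $m\geqslant5$, and $c(H)$ is the positive root of $x^4=(d-1)x+d$.
\end{prop}
\begin{proof}
Let $N$ be the subgroup of index $p$, and consider $C_N$ over $\OO$. Its homology is concentrated at $H$, where the complex is
\[B(H)\xrightarrow{\Res}B(N)\xrightarrow{\ 0\ }B(N)\xrightarrow{\Ind}B(H).\]
We have $\Res[H/H]=[N/N]$ and $\Res[H/L]=p[N/L]$ for $L\leqslant N$. So the homology in degrees $0,1,2,3$ is $Z_H$, $0$, $\overline Z_H^{\oplus(d-1)}$, $Z_H$.

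By Proposition \ref{four}, $\Ext^1(Z_H,Z_H)=\Ext^2(Z_H,Z_H)=0$, and so $\Ext^2(\overline Z_H,Z_H)=0$. The truncation of $C_N$ in degrees at least $2$ therefore splits, and there is an exact triangle
\[\overline Z_H^{\oplus(d-1)}[2]\oplus Z_H[3]\to C_N\to Z_H\to.\]
Apply the derived functor of $\Phi^H$. For $m\geqslant5$ we get $\tau_m=(d-1)t^H_{m-3}(\overline Z_H)+\tau_{m-4}$. Since $p$ kills the higher Brauer quotients, $t^H_{m-3}(\overline Z_H)=\tau_{m-3}+\tau_{m-4}$. This proves the recurrence. Its coefficients are non-negative and $\tau_3=d>0$, which gives the value of $c(H)$.
\end{proof}

\section{Extensions with the Mackey algebra.}
Over a symmetric algebra, the higher extensions of any module by the algebra vanish. We now see that each large subgroup in $\Sigma(M)$ prevents this.

\begin{lemme}\label{ext1}
If $H$ is large, then $\Ext^1(Z_H,B)\neq0$ in $\Mack_\OO(H)$.
\end{lemme}
\begin{proof}
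By Lemma \ref{pgroup} we may suppose that $H$ is a $p$-group of order at least $p^2$. A morphism $Z_H\to N$ is the same as an element of $N(H)$ whose proper restrictions vanish. As $\Res^H_L[H/1]=|H:L|\,[L/1]$, the element $[H/1]$ defines a morphism $Z_H\to\overline B$.

If $\Ext^1(Z_H,B)=0$, this morphism lifts to $B$. The lift has zero marks at the proper subgroups, so it is an element $\lambda e_H\in B(H)$ congruent to $[H/1]$ modulo $p$. Let $L$ be a maximal subgroup of $H$. The mark of $e_H$ at $L$ is zero, so the coefficient of $[H/L]$ in $e_H$ is $-1/p$. Since $L\neq1$, the congruence forces $\lambda/p\in p\OO$. Then $\lambda e_H=(\lambda/p)\varepsilon\in pB(H)$, a contradiction.
\end{proof}

\begin{prop}\label{extbound}
Let $M$ be a Mackey functor for $G$ over $k$, let $H$ be large and let $n\geqslant1$. Then $\dim\Ext^{n+1}_{\mu_k(G)}(M,\mu_k(G))\geqslant t^H_n(M)$.
\end{prop}
\begin{proof}
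Let $B$ be the Burnside functor over $\OO$, and let $\Omega$ be an $(n+1)$-st syzygy of $\Res^G_HM$ over $\OO$. By adjunction and Rees's lemma for the central regular element $p$ (see \cite{ds}),
\[\Ext^{n+1}_{\mu_k(G)}(M,\overline B_{G/H})\cong\Ext^{n+2}_{\mu_\OO(H)}(\Res^G_HM,B)\cong\Ext^1_{\mu_\OO(H)}(\Omega,B).\]
The result follows from Theorem \ref{split} and Lemma \ref{ext1}.
\end{proof}

This proposition and (\ref{lower}) give the lower bound for $\Ext$ in part 2 of Theorem \ref{growth}. The upper bound follows from $\dim\Ext^n(M,\mu_k(G))\leqslant\dim\mu_k(G)\cdot b_n(M)$. The proof of Theorem \ref{growth} is now complete.

\begin{coro}\label{symm}
The algebra $\mu=\mu_k(G)$ is symmetric if and only if $\Ext^2(\mu^*,\mu)=0$, and if and only if all minimal resolutions over $\mu$ grow polynomially.
\end{coro}
\begin{proof}
If $p^2\nmid|G|$, then $\mu$ is symmetric by \cite{ro} and $G$ has no large subgroup, so the three conditions hold. Otherwise let $H$ be a subgroup of order $p^2$. By Lemma \ref{ext1},
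\[\Ext^1_{\mu_k(H)}(\overline B^*,\overline Z_H)\cong\Ext^1_{\mu_k(H)}(\overline Z_H,\overline B)\cong\Ext^1_{\mu_\OO(H)}(Z_H,\overline B)\neq0.\]
The first space is dual to $L_1\Phi^H(\overline B^*)$, and $\overline B^*$ is a direct summand of $\Res^G_H\mu^*$. So $t_1^H(\mu^*)\neq0$, and the three conditions fail by Proposition \ref{extbound} and Theorem \ref{growth}.
\end{proof}

In the other direction we use one of Rognerud's trace forms, which stays non-degenerate at the subgroups of order at most $p$ even when $p^2\mid|G|$.

\begin{lemme}\label{trace}
Let $G$ be a $p$-group and $F$ a projective resolution of $M$ over $k$. Suppose that for $n\geqslant n_0$ the term $F_n$ is a sum of functors $B_{G/L}$ with $|L|\leqslant p$. Then $\Ext^n(M,\mu_k(G))=0$ for $n>n_0$.
\end{lemme}
\begin{proof}
Let $\phi_L$ be the linear form on $B(L)$ which counts free orbits (\cite{ro}, Section 3). These forms are invariant under conjugation and induction. By the Frobenius identity, the bilinear forms $\phi_L(xy)$ therefore define a morphism $B\to B^*$. It is bijective at the trivial subgroup. It is also bijective at subgroups of order $p$, where its matrix is $\left(\begin{smallmatrix}0&1\\1&p\end{smallmatrix}\right)$.

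Hence $\Hom(F_n,B)\to\Hom(F_n,B^*)$ is bijective for $n\geqslant n_0$. As $B^*$ is injective, $\Ext^n(M,B)=0$ for $n>n_0$. The hypothesis passes to $\Res^G_UF$ for every $U\leqslant G$, and $\Ext^n(M,B_{G/U})=\Ext^n(\Res^G_UM,B)$.
\end{proof}

\section{The abelian case.}\label{sec4}
We work over $k$. If $G$ is an abelian $p$-group and $F$ is the minimal resolution of $M$, we write $\beta_n(L)=\dim\Ext^n(M,S_L)$ for the multiplicity of $B_{G/L}$ in $F_n$.

\begin{prop}\label{key}
Let $G$ be an abelian $p$-group and $1\neq H\leqslant G$. There is an integer $\ell$, depending only on $G$ and $H$, with the following property. Let $M$ be such that $\beta_n(L)=0$ for all $n$ and all $L>H$.
\begin{enumerate}
\item If $|H|=p$, then $\beta_n(H)$ is bounded.
\item If $|H|\geqslant p^2$ and $b_n(M)$ grows at most polynomially, then $\beta_n(H)=0$ for $n>\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
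We first remove from the resolution the subgroups which are not contained in $H$. Let $K$ be the tensor product of the $C_N$, for the subgroups $N\not\geqslant H$ with $G/N$ cyclic. It lies in degrees $0$ to $\ell$, say. If $U\not\geqslant H$, some character of $G/U$ is non-trivial on $HU/U$, so $U$ lies in one of these $N$. Hence $K\otimes B_{G/U}$ is contractible. On the other hand, the terms of $K\otimes B_{G/H}$ are sums of functors $B_{G/U}$ with $U\leqslant H$.

It follows that for $L\not\leqslant H$ each complex $\Hom(K\otimes F_n,S_L)$ is exact, and so $\Hom(K\otimes F,S_L)$ is exact. Let $F'$ be the minimal complex homotopy equivalent to $K\otimes F$. We have shown that its terms are sums of functors $B_{G/U}$ with $U\leqslant H$. Its homology is that of $K\otimes M$, which vanishes above degree $\ell$. So $F'_{\geqslant\ell}$ is, up to a shift, the minimal resolution of a functor $M'$.

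Let $\beta'_n$ be the multiplicity of $B_{G/H}$ in $F'_n$. Let $\Psi$ be the right adjoint of $\Phi^H$, as in Lemma \ref{poincare}. The inclusion $S_H\subseteq\Psi k$ is an equality except at subgroups $L>H$, and no $B_{G/L}$ with $L>H$ occurs in $F$ or in $K\otimes F$. So on these two complexes $\Hom(-,S_H)=\Hom_{kG}(\Phi^H(-),k)$. The complex $\Phi^HK$ has zero differential and trivial $G$-action. Therefore
\begin{equation}\label{conv}
\beta'_n=\sum_{j=0}^{\ell}\dim(\Phi^HK_j)\,\beta_{n-j}(H)\geqslant\beta_n(H).
\end{equation}

Now we use Proposition \ref{four} and its notation. The terms of $F'$ are direct summands of sums of copies of $\mu_k(G)e$. Hence for every Mackey functor $N$ over $k$,
\[\Ext^i_{\mu_k(G)}(M',N)=\Ext^i_{\overline\Lambda}(eM',eN).\]
The sequence of Proposition \ref{four} consists of torsion-free $\OO$-modules. Reducing it modulo $p$ and dualizing, we get an exact sequence
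\[0\to eS_H\to eI^0\to eI^1\to eI^2\to eI^3\to(eS_H)^{\oplus\nu(H)}\oplus\overline Y^*\to0,\]
where the $I^j=\overline Q_j^*$ are injective Mackey functors for $G$. In particular $\Ext^i_{\overline\Lambda}(eM',eI^j)=0$ for $i\geqslant1$. Dimension shifting gives
\[\beta'_{n+4}\geqslant\nu(H)\,\beta'_n\qquad\text{for }n>\ell,\]
with equality if $Y=0$.

If $|H|=p$, then $\beta'_{n+4}=\beta'_n$ for $n>\ell$, and part 1 follows from (\ref{conv}). In part 2 we have $\nu(H)\geqslant2$, while $\beta'_n$ grows at most polynomially by (\ref{conv}). So $\beta'_n=0$ for $n>\ell$.
\end{proof}

\begin{prop}\label{bounded}
Suppose that the Sylow $p$-subgroups of $G$ are abelian. There is an integer $n_0$ with the following property. If $b_n(M)$ grows at most polynomially, then it is bounded, and $\Ext^n(M,\mu_k(G))=0$ for $n>n_0$.
\end{prop}
\begin{proof}
The statement is invariant under Morita equivalence and compatible with finite products, and each $N_G(J)/J$ has abelian Sylow $p$-subgroups. By Theorem \ref{blocks} we may therefore suppose that $M$ is a direct summand of $\Ind_P^G\Res^G_PM$, with $P$ an abelian $p$-group. Then $b_n(M)$ and $b_n(\Res^G_PM)$ bound each other up to constant factors, and $\Ext^n(M,\mu_k(G))$ is a direct summand of $\Ext^n(\Res^G_PM,\Res^G_P\mu_k(G))$. So we may suppose that $G=P$.

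Apply part 2 of Proposition \ref{key} to syzygies of $M$, by descending induction on $H$. We obtain an integer $n_0$, depending only on $G$, such that $\beta_n(H)=0$ whenever $|H|\geqslant p^2$ and $n\geqslant n_0$. Lemma \ref{trace} gives the vanishing of $\Ext$. Part 1 of Proposition \ref{key}, applied to $\Omega^{n_0}M$, shows that $\beta_n(H)$ is bounded for $|H|=p$.

It remains to bound $\beta_n(1)$. Write $F_n=B_{G/1}^{\oplus\beta_n(1)}\oplus F''_n$, so that $\dim F''_n$ is bounded. By minimality, the components of the differential between copies of $B_{G/1}$ lie in the augmentation ideal of $\operatorname{End}(B_{G/1})\cong kG$. They act as zero on $B_{G/1}(G)=k$. So the rank of $F_n(G)\to F_{n-1}(G)$ is at most $\dim F''_n(G)+\dim F''_{n-1}(G)$. Since $F(G)$ is exact in positive degrees, $\dim F_n(G)$ is bounded, and so is $\beta_n(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
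Write $\mu=\mu_k(G)$. Conditions 1, 2 and 3 are equivalent by Theorem \ref{growth} and Proposition \ref{bounded}, and 4 implies 3.

Let $E$ be any exact complex of projective functors. By parts 3 and 1 of Theorem \ref{growth}, Proposition \ref{bounded} applies to the cokernel of every differential of $E$, with the same $n_0$. So $E^\vee=\Hom(E,\mu)$ is exact. Here we identify right and left $\mu$-modules by the anti-automorphism.

Suppose that $M$ satisfies 3. Choose $j$ such that $N=\Omega^jM$ has $\Ext^i(N,\mu)=0$ for all $i>0$. Splice the exact sequence
\[0\to N^\vee\to F_j^\vee\to F_{j+1}^\vee\to\cdots\]
with a projective resolution of $N^\vee$. This gives an exact complex $E$ of projective functors. Then $E^\vee$ and $E^{\vee\vee}=E$ are exact, and $N$ is the cokernel of a differential of $E^\vee$. So $N$ is Gorenstein projective.

To deduce 4, it suffices to show that $M$ is Gorenstein projective whenever $\Omega M$ is. Choose an exact sequence $0\to\Omega M\to Q\to X\to0$ with $Q$ projective and $X$ Gorenstein projective. The pushout $V$ of $\Omega M\to Q$ and $\Omega M\to F_0$ fits into exact sequences
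\[0\to F_0\to V\to X\to0,\qquad 0\to Q\to V\to M\to0.\]
The first splits, so $V$ is Gorenstein projective and embeds in a projective functor. By Theorem \ref{findim} the second sequence splits too. So $M$ is a direct summand of $V$, and is Gorenstein projective.

Finally let $k$ be algebraic over $\mathbb{F}_p$. The sum of a projective functor and a periodic functor satisfies 2. Conversely, suppose that $M$ satisfies the four conditions. It is defined over a finite subfield of $k$, and so are all its syzygies. Their dimensions are bounded, so $\Omega^{j+d}M\cong\Omega^jM$ for some $j$ and some $d\geqslant1$. The functor $\Omega$ is an equivalence of the stable category of Gorenstein projective modules, so $\Omega^dM$ and $M$ are stably isomorphic. Since $\Ext^d(M,\mu)=0$, the minimal syzygy $\Omega^dM$ has no projective summand. Hence $M\cong\Omega^dM\oplus Q$ with $Q$ projective, and $\Omega^dM$ is periodic.
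\end{proof}

\begin{coro}\label{ar}
Suppose that the Sylow $p$-subgroups of $G$ are abelian and that $k$ is algebraic over $\mathbb{F}_p$. If $\Ext^n(M,M\oplus\mu_k(G))=0$ for $n\gg0$, then $M$ is projective.
\end{coro}
\begin{proof}
By Theorem \ref{abelian}, $M$ is the sum of a projective functor and a functor $M'$ with $\Omega^dM'\cong M'$. For all $q\geqslant1$ the group $\Ext^{qd}(M',M')$ maps onto the stable endomorphism ring of $M'$. So this ring is zero.
\end{proof}

We end with a periodic functor whose higher Brauer quotients all vanish.

\begin{ex}\label{example}
Let $G=H\times\langle g\rangle$ with both factors of order $p$. For the group $H$, the complex $C_1$ over $k$ has homology $\overline Z_H$ in degrees $0$ and $3$ only. Splicing it with itself gives an exact minimal complex $(Y_i,\partial)$ of period $4$. The splicing maps vanish at the trivial subgroup.

The element $x=g-1$ acts naturally on Mackey functors for $G$ through conjugation, and $x^p=0$. For every $n\in\mathbb{Z}$ put $E_n=\bigoplus_{i\in\mathbb{Z}/4}\Ind_H^GY_i$. On the $i$-th summand of $E_n$ define
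\[d=\partial+(-1)^ix^{a},\qquad a=\begin{cases}1&\text{if $n-i$ is even,}\\p-1&\text{if $n-i$ is odd.}\end{cases}\]
Then $d^2=0$, and $E$ is a minimal complex of projective functors with $d_{n+2}=d_n$.

This complex is exact. If $L\geqslant H$, filter $E(L)$ by the powers of $x$. Each quotient has $\bigoplus_iY_i(H)$ in every degree, with differential $\partial$, so it is exact. If $L\not\geqslant H$, then $L\cap H=1$ and the splicing maps vanish at $L$. So $E(L)$ is the total complex of a double complex whose rows are exact sequences with four terms.

Thus $M=\operatorname{coker}(E_1\to E_0)$ is periodic and not projective. The complex $\Phi^1E=E(1)$ is exact. The complex $\Phi^HE$ is, up to signs, the sum of two complete resolutions of the trivial $k\langle g\rangle$-module. All the other $\Phi^LE$ are zero. Hence $\Sigma(M)=\emptyset$.
\end{ex}

\end{document}
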